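\documentclass[a4paper,11pt]{amsart}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\weakstarto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\title{Bubble trees of quasiregular curves via a neck estimate}
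\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Gromov compactness theorem of Pankka and Pim for quasiregular curves into calibrated manifolds of bounded geometry. One estimate on annuli, derived from the Euclidean isoperimetric inequality, yields equicontinuity, removability of points, conservation of mass, and absence of necks. The bubble tree is then obtained by a finite induction, in which the curves are only rescaled. No earlier result on quasiregular curves is needed. We also show that the original statement requires a correction when mass concentrates at a singular point of a nodal domain, and we prove the corrected statement.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rational maps of a fixed degree may lose degree in the limit. The maps $z\mapsto kz$ of the Riemann sphere, for instance, tend to a constant away from the origin, and all their area accumulates at the origin. Gromov's compactness theorem \cite{Gromov} accounts for the missing area:
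\begin{quote}
Pseudoholomorphic curves of bounded area, from a closed Riemann surface into a closed symplectic manifold, subconverge to a curve defined on the surface with finitely many spheres attached, and no area is lost.
\end{quote}
Proofs may be found in Parker--Wolfson \cite{PW}, Hummel \cite{Hummel}, and McDuff--Salamon \cite{MS}; for harmonic maps, see Sacks--Uhlenbeck \cite{SU} and Parker \cite{Parker}. In higher dimensions, such theorems are due to Cheng, Karigiannis, and Madnick \cite{CKM} for associative Smith maps, to Pankka and Souto \cite{PS} for quasiregular mappings, and to Pankka and Pim \cite{PP} for quasiregular curves, a class which contains the other two.

In this article, we give a short proof of the theorem of Pankka and Pim. We state it first for closed manifolds and explain the terms afterwards; the general statement is Theorem \ref{thm:main}.

\begin{theorem}\label{thm:closed}
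Let $2\le n\le m$, let $M$ be a closed, connected, and oriented Riemannian $n$-manifold, and let $(N,\omega)$ be a closed $n$-calibrated $m$-manifold. Suppose that $F_k\colon M\to N$, $k\in\N$, are $K$-quasiregular $\omega$-curves with $\sup_k\int_M F_k^*\omega<\infty$. Then there are a compact bubble tree $\pi\colon\widehat M\to M$ and a $K$-quasiregular $\omega$-curve $\widehat F\colon\widehat M\to N$ such that, along a subsequence, $F_k\to\widehat F$ locally uniformly outside a finite subset of $M$ and $\star F_k^*\omega\weakstarto\pi_*(\star\widehat F^*\omega)$.
\end{theorem}

As in \cite{PP,IP}, an \emph{$n$-calibrated $m$-manifold} $(N,\omega)$ is a Riemannian $m$-manifold with a smooth closed $n$-form whose pointwise comass $\norm{\omega}$ is at most one and is bounded away from zero. The manifold $N$ has \emph{bounded geometry} if its sectional curvature is bounded and its injectivity radius has a positive lower bound. Following Pankka \cite{Pankka}, a continuous map $F\in W^{1,n}_\loc(M,N)$ on an oriented Riemannian $n$-manifold $M$ is a \emph{$K$-quasiregular $\omega$-curve}, for $K\ge1$, if
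\begin{equation}\label{eq:QRC}
(\norm{\omega}\circ F)\norm{DF}^n\le K(\star F^*\omega)\quad\text{almost everywhere.}
\end{equation}
Here $\norm{DF}$ is the operator norm. A sequence $(F_k)$ is \emph{locally equibounded} if every point has a neighborhood $U$ with $\sup_k\int_U\norm{DF_k}^n<\infty$.

A \emph{nodal $n$-manifold} $X$ is a connected, locally finite union of connected $n$-manifolds, its \emph{strata}, which are glued together along a discrete set $\Sing(X)$ of \emph{singular points}. Throughout, a discrete set is a set without accumulation points. Orientations, metrics, and pull-backs are understood stratum by stratum, and a continuous map on $X$ is a $K$-quasiregular $\omega$-curve if it is one on each stratum.

By a \emph{tree} we mean a simply connected nodal manifold with finitely many strata, called \emph{bubbles}, each a copy of the round sphere $\bS^n=\R^n\cup\{\infty\}$, together with a non-singular point called the \emph{root}. Suppose that each stratum $M$ of $X$ contains a discrete set $P_M$, and attach a tree $T_{M,p}$ by its root to each $p\in P_M$. The resulting nodal manifold $\widehat X\supset X$ is a \emph{bubble tree over $X$} rooted at $P=\bigcup_M P_M$.

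We need one variation of this construction. For $p\in\Sing(X)$ and each stratum $M\ni p$, choose a point $p_M\in T_{M,p}$ if $p\in P_M$, and let $p_M=p\in M$ otherwise. We say that $p$ is \emph{split} if the strata, with their trees attached, are glued at the points $p_M$ instead of at $p$. With or without splitting, collapsing the trees defines a projection $\pi\colon\widehat X\to X$, and we identify $\pi^{-1}(X\setminus P)$ with $X\setminus P$.

\begin{theorem}\label{thm:main}
Let $2\le n\le m$, let $X$ be an oriented Riemannian nodal $n$-manifold, and let $(N,\omega)$ be an $n$-calibrated $m$-manifold of bounded geometry. Suppose that $(F_k\colon X\to N)_{k\in\N}$ is a locally equibounded sequence of $K$-quasiregular $\omega$-curves and that $\{F_k(x_0)\colon k\in\N\}$ is relatively compact for some $x_0\in X$. Then there are a subsequence $(F_{k_j})$, a bubble tree $\pi\colon\widehat X\to X$ rooted at a discrete set $P$, possibly with split points, and continuous $W^{1,n}_\loc$-maps $\widehat F_j\colon\widehat X\to N$ converging locally uniformly to a $K$-quasiregular $\omega$-curve $\widehat F\colon\widehat X\to N$, such that
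\begin{enumerate}
\item $F_{k_j}\to\widehat F$ locally uniformly in $X\setminus P$; \label{item:uniform}
\item $\star F_{k_j}^*\omega\weakstarto\pi_*(\star\widehat F^*\omega)$, and $P$ is the set of atoms of this measure; \label{item:mass}
\item for each $p\in P$, the set $\pi^{-1}(p)$ is a finite union of bubbles, on each of which $\widehat F$ is a blow-up of $(F_{k_j})$ at $p$. \label{item:finite}
\end{enumerate}
A point $p\in\Sing(X)$ is split only if $p\in P$ and $\widehat F|_{X\setminus P}$ has no limit at $p$.
\end{theorem}

Here a map on a bubble is a \emph{blow-up at $p$} if, away from $\infty$ and the singular points, it is the locally uniform limit of maps $x\mapsto F_{k_j}(a_j+r_jx)$, where $a_j\to p$ and $r_j\to0^+$ in a chart of a stratum containing $p$.

\subsection{Concentration at singular points}

If $P\cap\Sing(X)=\emptyset$, and in particular if $X$ is a manifold, then no point is split and $P$ is the set of points of $X$ which become singular in $\widehat X$. In this case Theorem \ref{thm:main} is exactly \cite[Theorem 1.2]{PP}, with the added information that the bubbles are blow-ups. Theorem \ref{thm:closed} is a special case.

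The statement in \cite{PP} asserts that, for every sequence, one may take $\widehat X\supset X$ and obtain uniform convergence near $\Sing(X)$. In this generality it is false.

\begin{example}
Let $X$ consist of two copies $S_1$ and $S_2$ of $\bS^n$ glued at their origins, and let $N=\bS^n$ with its volume form. Set $F_k(x)=kx$ on $S_1$ and $F_k=0$ on $S_2$. These are $1$-quasiregular curves of equal energy. They tend to $\infty$ on $S_1\setminus\{0\}$ and to $0$ on $S_2$. Thus no subsequence converges, outside a discrete set, to a map which is continuous on $X$. In Theorem \ref{thm:main}, the singular point is split and a bubble appears between $S_1$ and $S_2$.
\end{example}

Bubbling at a node is familiar for pseudoholomorphic curves; see e.g.\ Ivashkovich--Shevchishin \cite{IS}. Nothing is lost in the correction. Indeed, if the conclusion of \cite[Theorem 1.2]{PP} holds for a sequence, then, by Lemma \ref{lem:limit}, the limit measure of some subsequence has no atoms in $\Sing(X)$. Applied to any such subsequence, Theorem \ref{thm:main} gives $P\cap\Sing(X)=\emptyset$. Hence we obtain the original statement for every sequence for which it is true.

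\subsection{Outline of the proof}

The only earlier proof known to us is the one in \cite{PP}. It uses Ikonen's H\"older estimate \cite{Ikonen-push} and removability theorem \cite{Ikonen-remove}, together with an energy gap. Bubbles are created there by a surgery which destroys quasiregularity, so the argument is carried out for asymptotically quasiregular sequences. These are renormalized by centers of mass, and the tree obtained after infinitely many steps is pruned. We need none of these steps.

Our proof rests on Proposition \ref{prop:neck}: if a curve has small mass on an annulus, then its mass and oscillation on the middle part of the annulus tend to zero as longer ends are removed, uniformly in the modulus. On punctured balls, this gives equicontinuity and removability, and hence convergence outside the atoms of the limit measure (Section \ref{sec:singular}). At an atom, we rescale by the smallest ball which carries all but a fixed small amount of its mass. The same estimate then shows that the new bubble receives the whole atom and is attached continuously. By minimality, the atoms on the bubble are lighter by that fixed amount, so the process stops (Section \ref{sec:atom}).

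The ideas combined here have earlier sources. Ikonen \cite{Ikonen-push} introduced the isoperimetric inequality for currents to the study of quasiregular curves, by pushing currents forward under Sobolev maps. Lemma \ref{lem:sobolev} is an integrated variant of his inequality, for which smooth maps suffice. Its use in Lemma \ref{lem:monotonicity} is the classical monotonicity argument for minimal surfaces and pseudoholomorphic curves; see \cite[5.1.6]{Federer} and \cite{Gromov,Hummel,PW}. For quasiregular mappings, a diameter bound on long cylinders is proved in \cite[Section 2]{PS} using openness of the maps, which fails for $m>n$. The choice of scale is a standard one; compare \cite{BC}, \cite{Parker}, \cite[Section 4.7]{MS}, and \cite[Section 5.2]{CKM}. Ikonen and Pim \cite{IP} have recently used rescaling at points of concentration to extract an entire quasiregular curve from a non-normal family.

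\section{Preliminaries}\label{sec:prelim}

From now on, $(N,\omega)$ is as in Theorem \ref{thm:main}, and we abbreviate ``$K$-quasiregular $\omega$-curve'' to \emph{$K$-curve}. The letter $C$ denotes positive constants depending only on $n$, $K$, $N$, and $\omega$.

We may assume that $N$ is connected. By bounded geometry, $N$ is complete, and Rauch's comparison theorem gives a radius $\rho>0$ such that, for every $y\in N$, the map $\exp_y\colon B^m(0,\rho)\to B_N(y,\rho)$ is a diffeomorphism with $\norm{D\exp_y}\le2$ and $\norm{D\exp_y^{-1}}\le2$.

The \emph{mass} of a $K$-curve $F$ on a Borel set $E$ is $\mu_F(E)=\int_E F^*\omega$. By \eqref{eq:QRC} and the bounds on the comass, $\mu_F$ is a non-negative measure and
\begin{equation}\label{eq:mass-energy}
\mu_F(E)\le\int_E\norm{DF}^n\le C\mu_F(E).
\end{equation}
The measure $\mu_F$ does not depend on the metric of the domain, and \eqref{eq:QRC} depends only on its conformal class. For $K'>K$, all $K$-curves on $M$ are $K'$-curves for the Euclidean metric of oriented normal coordinates at $p\in M$, in a ball which depends only on $M$, $p$, and $K'/K$.

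If $\mu_k\weakstarto\mu$ are Radon measures, then $\mu(U)\le\liminf_k\mu_k(U)$ for open sets $U$ and $\limsup_k\mu_k(Z)\le\mu(Z)$ for compact sets $Z$. We use this without further mention.

\subsection{The isoperimetric inequality}

By the theorem of Federer and Fleming \cite{FF}, \cite[4.2.10]{Federer}, a compactly supported integral $(n-1)$-cycle $T$ in $\R^m$ bounds a compactly supported integral current $S$ of mass $\mathbf M(S)\le C\,\mathbf M(T)^{n/(n-1)}$. We need only the following consequence.

Let $\alpha$ be a smooth closed $n$-form on an open ball $B\subset\R^m$, let $D\subset\R^n$ be a compact smooth $n$-manifold with boundary, and let $f\colon D\to B$ be smooth. Then
\begin{equation}\label{eq:isoperimetric}
\int_D f^*\alpha\le C\,\Big(\sup_B\norm{\alpha}\Big)\left(\int_{\partial D}\norm{Df}^{n-1}\right)^{\frac n{n-1}}.
\end{equation}
Indeed, let $S$ be as above for $T=f_*[\partial D]$. After a nearest point projection to a closed ball in $B$ containing $f(D)$, we may assume that $S$ is supported in $B$. Writing $\alpha=d\tau$, we have $\int_Df^*\alpha=T(\tau)=S(\alpha)$, and \eqref{eq:isoperimetric} follows.

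\subsection{Oscillation on spheres}

For $0\le r<R$, we write $A(r,R)=\{x\in\R^n\colon r<|x|<R\}$ and $S_R=\{x\in\R^n\colon|x|=R\}$. Since $n>\dim S_t$, Morrey's inequality gives $(\osc v)^n\le Ct\int_{S_t}|\nabla v|^n$ for continuous $v\in W^{1,n}(S_t)$. Let $F\colon A(r,2r)\to N$ be a $K$-curve, where $r>0$. Taking $v=d(F,y)$ for $y$ in a countable dense subset of $N$, we get $(\diam FS_t)^n\le Ct\int_{S_t}\norm{DF}^n$ for almost every $t$. Integration against $dt/t$ yields Gehring's oscillation lemma \cite{Gehring}:
\begin{equation}\label{eq:oscillation}
\diam FS_t\le C\mu_F(A(r,2r))^{1/n}\quad\text{for some }t\in(r,2r).
\end{equation}

\subsection{Locally uniform limits}

The following lemma is contained in \cite[Theorem 1.9 and Lemma 4.3]{Pankka}. We include the usual proof. It is based on the weak continuity of Jacobians \cite[Section 8.2]{IM}: if $f_k\rightharpoonup f$ in $W^{1,n}_\loc(\Omega,\R^n)$, where $\Omega\subset\R^n$ is open, then $\det Df_k\weakstarto\det Df$ as measures.

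\begin{lemma}\label{lem:limit}
Let $(F_k\colon M\to N)$ be a locally equibounded sequence of $K$-curves converging locally uniformly to $F$. Then $F$ is a $K$-curve and $\mu_{F_k}\weakstarto\mu_F$.
\end{lemma}

\begin{proof}
The claim is local, so we work in charts and write $\omega=\sum_I\omega_I\,dy^I$. The sequence is bounded in $W^{1,n}_\loc$ and hence converges weakly to $F$. Thus $F_k^*dy^I\weakstarto F^*dy^I$. Since $\omega_I\circ F_k\to\omega_I\circ F$ locally uniformly, also $F_k^*\omega\weakstarto F^*\omega$. The comass and the metric of $N$, evaluated at $F_k$, converge locally uniformly as well. Hence, by weak lower semicontinuity of convex integrals,
\[
\int\eta\,(\norm{\omega}\circ F)\norm{DF}^n\le\liminf_{k\to\infty}\int\eta\,(\norm{\omega}\circ F_k)\norm{DF_k}^n\le K\int\eta\,F^*\omega
\]
for all continuous $\eta\ge0$ of compact support. This gives \eqref{eq:QRC}.
\end{proof}

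\section{The neck estimate}\label{sec:neck}

In this section all domains are Euclidean. We begin with an integrated form of \eqref{eq:isoperimetric}. It is used twice, first with a cut-off function in the target and then with one in the domain.

\begin{lemma}\label{lem:sobolev}
Let $F\colon\Omega\to N$ be a $K$-curve on an open set $\Omega\subset\R^n$. Let $u\in W^{1,n}(\Omega)$ be continuous and compactly supported, and suppose that $F(\spt u)\subset B_N(y,\rho)$ for some $y\in N$. Then
\[
\mu_F(\{u\ge1\})^{\frac{n-1}n}\le C\int_\Omega|\nabla u|\,\norm{DF}^{n-1}.
\]
\end{lemma}

\begin{proof}
By shrinking $\Omega$, we may assume that $F\Omega\subset B_N(y,\rho)$. Let $f=\exp_y^{-1}\circ F$ and $\alpha=\exp_y^*\omega$, so that $f^*\alpha=F^*\omega$ and $\norm{\alpha}\le2^n$. Fix a compact neighborhood $Z\subset\Omega$ of $\spt u$. Mollification gives smooth $u_j$ and $f_j$ converging to $u$ and $f$ on $Z$, both uniformly and in $W^{1,n}$. We may assume that $\spt u_j\subset Z$, $|u_j-u|<1/2$, and $f_jZ\subset B^m(0,\rho)$. Note that $\delta_j=\int_Z|f_j^*\alpha-f^*\alpha|\to0$.

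By Sard's theorem, for almost every $t\in(0,1/2)$, the set $D=\{u_j\ge t\}$ is a compact smooth manifold with boundary $\{u_j=t\}$. Since $D$ contains $E=\{u\ge1\}$ and $\mu_F$ is non-negative, \eqref{eq:isoperimetric} gives
\[
\mu_F(E)-\delta_j\le\int_Df_j^*\alpha\le C\left(\int_{\{u_j=t\}}\norm{Df_j}^{n-1}\right)^{\frac n{n-1}}.
\]
We take the power $(n-1)/n$ and integrate in $t$. By the coarea formula,
\[
(\mu_F(E)-\delta_j)_+^{\frac{n-1}n}\le C\int_Z|\nabla u_j|\,\norm{Df_j}^{n-1}.
\]
The claim follows as $j\to\infty$, since $\norm{Df}\le2\norm{DF}$.
\end{proof}

\begin{lemma}[Monotonicity]\label{lem:monotonicity}
Let $F$ be a $K$-curve in a neighborhood of the closure of a bounded domain $U\subset\R^n$. If $y\in FU$ and $0<s\le\min\{\rho,\dist(y,F\partial U)\}$, then
\[
\mu_F(U\cap F^{-1}B_N(y,s))\ge s^n/C.
\]
\end{lemma}

\begin{proof}
Let $U_t=U\cap F^{-1}B_N(y,t)$ and $V(t)=\mu_F(U_t)$. Then $V(t)>0$ for $t>0$. Otherwise $F$ would be locally constant in $U_t$, so that $U\cap F^{-1}(y)$ would be open and closed in $U$. This would give $F\equiv y$ on $\overline U$, although $y\notin F\partial U$.

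For $0<t<t+h<s$, the function $u=\min\{1,(t+h-d(F,y))_+/h\}$ on $U$ has compact support and equals one on $U_t$. Almost everywhere, its gradient is at most $\norm{DF}/h$ in $U_{t+h}\setminus U_t$ and vanishes elsewhere. By Lemma \ref{lem:sobolev} and \eqref{eq:mass-energy},
\[
V(t)^{\frac{n-1}n}\le C\,\frac{V(t+h)-V(t)}h.
\]
Thus the non-decreasing function $V^{1/n}$ has derivative at least $1/C$ almost everywhere in $(0,s)$, and the claim follows.
\end{proof}

For an annulus $A=A(r,R)$ and $\Lambda\ge1$, we denote by $A_\Lambda=A(\Lambda r,R/\Lambda)$ its middle part, which may be empty. The next lemma requires no smallness of the mass, and its constant does not depend on $R/r$.

\begin{lemma}\label{lem:diameter}
Let $A=A(r,R)$, where $0\le r<R$, and let $F\colon A\to N$ be a $K$-curve of finite mass $e=\mu_F(A)$. Then
\[
\diam FA_2\le C(e^{1/n}+e).
\]
\end{lemma}

\begin{proof}
We may assume that $A_2\ne\emptyset$, and that $r>0$, since the case $r=0$ follows in the limit. By \eqref{eq:oscillation}, there are $a\in(r,2r)$ and $b\in(R/2,R)$ for which $FS_a$ and $FS_b$ have diameter at most $Ce^{1/n}$. Let $U=A(a,b)$ and $h=\max_{x\in\overline U}\dist(F(x),F\partial U)$. The closed $h$-neighborhoods of $FS_a$ and $FS_b$ cover the connected set $F\overline U$, so they intersect. Hence
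\[
\diam FA_2\le\diam F\overline U\le Ce^{1/n}+4h.
\]
Suppose that $h>0$ and let $s=\min\{h,\rho\}$. By connectedness, $FU$ contains a point at distance $t$ from $F\partial U$ for each $t\in\{s,3s,5s,\ldots\}$ with $t\le h$. There are at least $h/(3s)$ such values $t$, and the open balls of radius $s$ about the corresponding points are disjoint. Lemma \ref{lem:monotonicity} now gives $e\ge hs^{n-1}/C$. Thus $h\le C(e^{1/n}+e)$.
\end{proof}

\begin{proposition}[Neck estimate]\label{prop:neck}
There is $\varepsilon_K=\varepsilon_K(n,N,\omega)>0$ with the following property. Let $A=A(r,R)$, where $0\le r<R$, and let $F\colon A\to N$ be a $K$-curve with $\mu_F(A)\le\varepsilon_K$. Then, for all $\Lambda\ge12$,
\[
\mu_F(A_\Lambda)+(\diam FA_\Lambda)^n\le\frac C{\log\Lambda}.
\]
\end{proposition}

\begin{proof}
Again we may assume that $r>0$ and $A_\Lambda\ne\emptyset$. By Lemma \ref{lem:diameter}, we may fix $\varepsilon_K\le1$ so small that $\diam FA_2<\rho$. Let $u$ be the continuous function which vanishes outside $A_3$, equals one on $A_{\Lambda/2}$, and is affine in $\log|x|$ on the two remaining annuli. Then $\int|\nabla u|^n=C(\log(\Lambda/6))^{1-n}$. By Lemma \ref{lem:sobolev} and H\"older's inequality,
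\[
\mu_F(A_{\Lambda/2})\le C\left(\int_A|\nabla u|^n\right)^{\frac1{n-1}}\int_A\norm{DF}^n\le\frac C{\log\Lambda}.
\]
The diameter bound follows from Lemma \ref{lem:diameter} applied to $A_{\Lambda/2}$.
\end{proof}

\section{Singular limits}\label{sec:singular}

In this section and the next, we write $\varepsilon=\varepsilon_{2K}$. With this threshold, the neck estimate applies to $K$-curves on Euclidean domains, and also to $K$-curves on an oriented Riemannian $n$-manifold $M$ in small normal coordinate balls. Here we use the case $r=0$. The first consequence is a special case of Ikonen's removability theorem \cite{Ikonen-remove}.

\begin{lemma}\label{lem:removability}
A $K$-curve $F\colon M\setminus\{p\}\to N$ having finite mass near $p$ extends to a $K$-curve $M\to N$.
\end{lemma}

\begin{proof}
A small punctured coordinate ball about $p$ has mass at most $\varepsilon$. By Proposition \ref{prop:neck} and the completeness of $N$, the map $F$ has a limit at $p$. In charts, the extension is continuous, is absolutely continuous on almost every line, and has derivative in $L^n$. Thus it belongs to $W^{1,n}_\loc$.
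\end{proof}

In order to treat rescaled maps, we allow the curves in a \emph{sequence on $M$} to be defined only on open subsets of $M$, provided that each compact set $Z\subset M$ is eventually contained in their domains. Such a sequence $(F_k)$ is \emph{bounded} if, for each $Z$, the masses $\mu_{F_k}(Z)$ are eventually bounded and the images $F_kZ$ eventually lie in a fixed bounded set. The following term is adapted from \cite{PP}.

\begin{definition}
A bounded sequence $(F_k)$ of $K$-curves on $M$ \emph{converges singularly} to a $K$-curve $F\colon M\to N$ if there are a discrete set $P\subset M$ of \emph{atoms} and \emph{weights} $\theta_p\ge\varepsilon$ for which $F_k\to F$ locally uniformly in $M\setminus P$ and
\[
\mu_{F_k}\weakstarto\mu_F+\sum_{p\in P}\theta_p\delta_p.
\]
\end{definition}

\begin{proposition}\label{prop:singular}
Every bounded sequence $(F_k)$ of $K$-curves on $M$ has a singularly converging subsequence.
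\end{proposition}

\begin{proof}
Along a subsequence, the measures $\mu_{F_k}$ converge to a Radon measure $\mu$. The set $P=\{p\in M\colon\mu(\{p\})\ge\varepsilon\}$ is discrete. Each $x\notin P$ is the center of a small closed coordinate ball $B$ with $\mu(B)<\varepsilon$, and hence with $\mu_{F_k}(B)<\varepsilon$ for large $k$. By Proposition \ref{prop:neck}, the sequence is equicontinuous at $x$. By the Arzel\`a--Ascoli theorem, a further subsequence converges locally uniformly in $M\setminus P$ to a map $F$. By Lemma \ref{lem:limit}, $F$ is a $K$-curve and $\mu_F=\mu$ on $M\setminus P$. In particular, $F$ has finite mass near each point of $P$, and it extends over $P$ by Lemma \ref{lem:removability}.
\end{proof}

\section{Resolution of an atom}\label{sec:atom}

We now replace one atom by a tree. The points $x_k$ and condition \ref{item:marked} in the statement are needed only at the singular points of a nodal domain.

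\begin{proposition}\label{prop:atom}
Let $(F_k)$ be a sequence of $K$-curves on an open set $\Omega\subset\R^n$ converging singularly to $F$. Let $p$ be an atom of weight $\theta$, and let $x_k\to p$. Then, after passing to a subsequence, there are a tree $T$ with root $o$ and a $K$-curve $H\colon T\to N$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H(o)=F(p)$; \label{item:root}
\item $\mu_H(T)=\theta$; \label{item:weight}
\item on each bubble, $H$ is a blow-up of $(F_k)$ at $p$; and \label{item:blowup}
\item $F_k(x_k)\to H(z)$ for some $z\in T$. \label{item:marked}
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on the integer part of $2\theta/\varepsilon$. Thus we may assume that the claim holds, for all sequences, at atoms of weight at most $\theta-\varepsilon/2$. For $\theta<3\varepsilon/2$ this assumption is vacuous.

We may take $p=0$. Let $\mu_k=\mu_{F_k}$ and $\mu=\lim_k\mu_k$. Fix $\delta>0$ so that the closed ball $B=\bar B(0,2\delta)\subset\Omega$ contains no other atom and $\mu(B)<\theta+\varepsilon/2$. Then, for large $k$,
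\begin{equation}\label{eq:total}
\mu_k(B)<\theta+\varepsilon/2.
\end{equation}

\smallskip
\noindent{\bf Step I: The first bubble.}
Among the closed balls in $B$ of $\mu_k$-measure at least $\theta-\varepsilon/2$, let $\bar B(a_k,r_k)$ be one of least radius. Every fixed ball in $B$ about the origin is a competitor for large $k$. Thus, by compactness, a least ball exists for large $k$, and $r_k\to0$. Moreover, $r_k>0$, since $\mu_k$ has no atoms. Every accumulation point of $(a_k)$ is an atom of $\mu$ in $B$, so $a_k\to0$.

The $K$-curves
\[
G_k(x)=F_k(a_k+r_kx),\qquad|x|<\delta/r_k,
\]
form a bounded sequence on $\R^n$. By Proposition \ref{prop:singular}, we may assume that they converge singularly to a $K$-curve $G\colon\R^n\to N$, with
\[
\mu_{G_k}\weakstarto\nu=\mu_G+\sum_{q\in Q}\theta_q\delta_q.
\]
For each $R>0$, the balls $B(a_k,Rr_k)$ shrink to the origin. Hence $\nu(\R^n)\le\theta$. In particular, $Q$ is finite, and $G$ extends to a $K$-curve $\bS^n\to N$ by Lemma \ref{lem:removability}. By the minimality of $r_k$, each $q\in Q$ satisfies
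\begin{equation}\label{eq:lighter}
\theta_q\le\liminf_{k\to\infty}\mu_k\big(B(a_k+r_kq,r_k/2)\big)\le\theta-\varepsilon/2.
\end{equation}

\smallskip
\noindent{\bf Step II: The neck.}
By \eqref{eq:total} and the choice of $\bar B(a_k,r_k)$, the annulus $a_k+A(r_k,\delta)$ has $\mu_k$-measure less than $\varepsilon$ for large $k$. By Proposition \ref{prop:neck}, its middle parts $A_{k,\Lambda}=a_k+A(\Lambda r_k,\delta/\Lambda)$, $\Lambda\ge12$, satisfy
\begin{equation}\label{eq:neck}
\mu_k(A_{k,\Lambda})+(\diam F_kA_{k,\Lambda})^n\le C/\log\Lambda.
\end{equation}
Fix $\Lambda$ so large that $Q\subset B(0,\Lambda)$. For large $k$, the sets $\bar B(a_k,\Lambda r_k)$ and $A_{k,\Lambda}$ cover a fixed neighborhood of the origin, and $A_{k,\Lambda}$ contains the points $a_k+2\Lambda r_ke_1$ and $w_\Lambda=\delta e_1/(2\Lambda)$. Letting $k\to\infty$ in \eqref{eq:neck}, we obtain
\[
\theta\le\nu(\bar B(0,\Lambda))+\frac C{\log\Lambda}
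\quad\text{and}\quad
d\big(G(2\Lambda e_1),F(w_\Lambda)\big)^n\le\frac C{\log\Lambda}.
\]
As $\Lambda\to\infty$, these give
\begin{equation}\label{eq:no-neck}
\nu(\R^n)=\theta\quad\text{and}\quad G(\infty)=F(0).
\end{equation}

\smallskip
\noindent{\bf Step III: The remaining bubbles.}
We may assume that the points $z_k=(x_k-a_k)/r_k$ converge to a point $\zeta\in\bS^n$. By \eqref{eq:lighter}, the induction hypothesis applies to $(G_k)$ at each of the finitely many $q\in Q$ in turn. We apply it with the points $z_k$ if $q=\zeta$, and with the constant sequence $q$ otherwise. This gives $K$-curves $H_q\colon T_q\to N$.

Let $T$ be the sphere $\bS^n$, with root $o=\infty$, to which each $T_q$ is attached by its root at $q$. The maps $G$ and $H_q$ agree at these points and define a $K$-curve $H\colon T\to N$. By \eqref{eq:no-neck}, we have $H(o)=F(0)$ and $\mu_H(T)=\mu_G(\bS^n)+\sum_q\theta_q=\theta$. Thus \ref{item:root} and \ref{item:weight} hold. So does \ref{item:blowup}, because a blow-up of $(G_k)$ at $q$ is a blow-up of $(F_k)$ at the origin.

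Since $F_k(x_k)=G_k(z_k)$, condition \ref{item:marked} holds by induction if $\zeta\in Q$, and with $z=\zeta$ if $\zeta\in\R^n\setminus Q$. If $\zeta=\infty$, then, for each $\Lambda$, both $x_k$ and $w_\Lambda$ lie in $A_{k,\Lambda}$ for large $k$. Thus \eqref{eq:neck} gives $F_k(x_k)\to F(0)=H(o)$.
\end{proof}

\section{Proof of the main theorem}

It remains to apply Propositions \ref{prop:singular} and \ref{prop:atom} to each stratum and to glue the results.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\noindent{\bf Step I: The strata.}
By local equiboundedness and Lemma \ref{lem:diameter} with $r=0$, applied in coordinates on each stratum, every point of $X$ has a neighborhood $U$ with $\sup_k\diam F_kU<\infty$. Hence the set of points $x$ for which $(F_k(x))$ is bounded is open and closed. It contains $x_0$, so it is all of $X$. It follows that $(F_k|_M)$ is a bounded sequence on each stratum $M$.

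There are countably many strata. By Proposition \ref{prop:singular} and a diagonal argument, we may assume that each $(F_k|_M)$ converges singularly to a $K$-curve $F^M\colon M\to N$, with atoms $p\in P_M$ of weights $\theta_{M,p}\ge\varepsilon_{2K}$.

In a small normal coordinate ball about $p\in P_M$, the maps $F_k$ and $F^M$ are Euclidean $2K$-curves. We may choose $\varepsilon_{4K}\le\varepsilon_{2K}$, and then the sequence converges singularly also as a sequence of $2K$-curves. We apply Proposition \ref{prop:atom} with $2K$ in place of $K$ and with $x_k=p$. After a second diagonal argument, this gives $2K$-curves $H_{M,p}\colon T_{M,p}\to N$ satisfying \ref{item:root}--\ref{item:marked} for all $M$ and all $p\in P_M$.

These are in fact $K$-curves. Indeed, for each $K'>K$, the maps $F_k$ are Euclidean $K'$-curves in a fixed neighborhood of $p$. By \ref{item:blowup} and Lemma \ref{lem:limit}, $H_{M,p}$ satisfies \eqref{eq:QRC} with every constant $K'>K$, and hence with $K$.

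\smallskip
\noindent{\bf Step II: Gluing.}
Attach the trees $T_{M,p}$ to $M$. By \ref{item:root}, the maps $F^M$ and $H_{M,p}$ define a $K$-curve on the resulting nodal manifold $\widehat M$. We glue the spaces $\widehat M$ together as follows. Let $p\in\Sing(X)$. If the values $F^M(p)$ agree for all strata $M\ni p$, we glue at $p$. This is always the case if $p$ is not in the discrete set $P=\bigcup_MP_M$. Otherwise we split $p$, taking $p_M\in T_{M,p}$ to be the point $z$ in \ref{item:marked} if $p\in P_M$, and $p_M=p$ if not. Then the value at each $p_M$ is $\lim_kF_k(p)$.

We obtain a bubble tree $\pi\colon\widehat X\to X$ and a $K$-curve $\widehat F\colon\widehat X\to N$. By construction, they satisfy \eqref{item:uniform}, \eqref{item:finite}, and the claim on split points. Since a compact set meets only finitely many strata, \ref{item:weight} gives
\[
\mu_{F_k}\weakstarto\sum_M\Big(\mu_{F^M}+\sum_{p\in P_M}\theta_{M,p}\delta_p\Big)=\pi_*\mu_{\widehat F},
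\]
which is \eqref{item:mass}.

\smallskip
\noindent{\bf Step III: The approximating maps.}
The statement, like that in \cite{PP}, would allow $\widehat F_k=\widehat F$, but these maps can also be built from the given curves. Let $S$ be a stratum of $\widehat X$ and $S'=S\setminus\Sing(\widehat X)$. On $S'$, the curve $\widehat F$ is the locally uniform limit of maps $G_k$, which are either the maps $F_k$ or their rescalings. Choose smooth $\eta_k\colon S'\to[0,1]$ of compact support, eventually equal to one on each compact subset of $S'$. Let the supports grow so slowly that $G_k$ is defined on $\spt\eta_k$, and that $\sup_{\spt\eta_k}d(G_k,\widehat F)$ is less than $\rho$ and tends to zero. Set
\[
\widehat F_k(x)=\exp_{\widehat F(x)}\Big(\eta_k(x)\exp_{\widehat F(x)}^{-1}G_k(x)\Big)
\]
on $\spt\eta_k$, and $\widehat F_k=\widehat F$ elsewhere in $S$. These maps agree with $\widehat F$ near the singular points. Thus they define continuous $W^{1,n}_\loc$-maps $\widehat X\to N$, which converge to $\widehat F$ uniformly on each stratum.
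\end{proof}

\end{document}
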